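\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\zm}{(\boldsymbol{0})}
\newcommand{\hk}{\mathfrak{p}}
\newcommand{\mk}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dW}{\dot{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Wick-Anderson Model in Complex Time]
{Parabolic Wick-Anderson Model With Space White Noise:
Regularity of Solution Through Complex Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60H15; Secondary 35R60, 60H40}
\keywords{Cauchy Formula, H\"older Regularity, Wick Product, Wiener Chaos}

\begin{abstract}
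Kim and Lototsky showed that the Wick heat equation on an interval, with a
time-independent white noise potential, has a solution that is almost
H\"older(3/4) in time and almost H\"older(3/2) in space. This paper derives
both statements from a single bound on the size of the solution at complex
times. The Cauchy formula then controls the time derivative, and the equation
itself controls the space derivative. The argument also shows that the
solution is analytic for positive time, and identifies a compatibility
condition that is necessary at the two end points.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Let $\dW=\dW(x)$ be a Gaussian white noise on $(0,\pi)$, let $\diamond$ be
the Wick product, and consider the problem
\begin{equation}
\label{eq:main}
\begin{split}
u_t(t,x)&=u_{xx}(t,x)+u(t,x)\diamond\dW(x),\quad t>0,\ 0<x<\pi,\\
u_x(t,0)&=u_x(t,\pi)=0,\quad u(0,x)=u_0(x),
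\end{split}
\end{equation}
with non-random $u_0$.

For this equation on the line, Uemura \cite{Uemura} obtained H\"older
continuity of every order below $1/2$ in both variables. The optimal
exponents are due to Kim and Lototsky
\cite[Theorems 6.1, 7.1, and 7.3]{KL}: the solution of \eqref{eq:main} is
\begin{enumerate}
\item almost H\"older(3/4) in time, up to $t=0$, if $u_0\in\cC^{3/2}$;
\item almost H\"older(3/2) in space, for each $t>0$, if $u_0\in L_p$ for
some $1\leq p\leq\infty$.
\end{enumerate}
Their proof treats four quantities one after another: $u$, the time increment
of $u$, the derivative $u_x$, and the space increment of $u_x$. In each case
the $n$-th chaos is bounded by a $2n$-fold time integral, and the last three
cases need their own estimates of increments or derivatives of the heat
kernel. Kim and Scorolli \cite{KS} work on the line; they construct $u_x$
from a Feynman-Kac formula and obtain its regularity from its chaos
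expansion. When $\diamond$ is replaced by the path-wise product, the same
exponents are obtained in \cite{KL-rough} by a change of the unknown function
and in \cite{Kim} with the help of Schauder estimates.

The aim of this paper is a proof of (1) and (2) in which only $u$ itself is
estimated chaos by chaos. Because the noise does not depend on time, the usual
bound on the size of $u$ is just as easy to prove for $t$ in a sector of the
complex plane. The Cauchy formula converts it into a bound on $u_t$, of order
$t^{-1/4}$ under the assumption in (1), and integration in $t$ produces the
exponent $3/4$. Once $u_t$ is under control, integration of \eqref{eq:main}
in $x$ gives
$$
u_x(t,x)=\int_0^x u_t(t,y)\,dy-\int_0^x u(t,y)\diamond\dW(y)\,dy,
$$
and the last term has increments of order $h^{1/2}$, which is (2). There are
no integrals over simplices, and no estimates of increments or derivatives of
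the heat kernel.

The proof brings out one correction. At an end point $x\in\{0,\pi\}$,
statement (1) holds if and only if $u_0'(x)=0$, a condition that does not
appear in \cite[Theorem 6.1]{KL}. Theorem \ref{th:time} below establishes (1)
in all cases where it is true, and gives the singular term in the remaining
ones.

The individual tools are known. Estimating a time derivative by the Cauchy
formula in a sector is classical for analytic semigroups
\cite[Section 2.5]{Pazy} and for heat kernels \cite{Davies}. Smoothness in
$t>0$ was noticed in \cite[Remark 5.3]{KL} for additive noise, along with the
Brownian behavior of the space derivative, and in \cite{KL-rough} for the
path-wise product. Analyticity in a different parameter, the noise intensity,
is proved in \cite{KL-comp}. The chaos framework and the passage from moments
to trajectories are the same as in \cite{KL}. The contribution here is the
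reduction of (1) and (2) to the size bound, which I have not found in the
literature. No estimate from the papers just cited is used.

Section \ref{sec:Norms} sets up the norms and proves an inequality for the
Wick product. Section \ref{sec:Complex} contains the bound in complex time.
Statements (1) and (2) are proved in Sections \ref{sec:Time} and
\ref{sec:Space}. Section \ref{sec:Further} collects by-products.

Throughout the paper,
$$
(g,h)_0=\int_0^\pi g(x)h(x)\,dx,\qquad \|g\|_0^2=\int_0^\pi|g(x)|^2dx,
$$
$$
\mk_0(x)=\frac{1}{\sqrt{\pi}},\qquad
\mk_k(x)=\sqrt{\frac{2}{\pi}}\,\cos(kx),\quad k\geq1.
$$
For $0<\gamma<1$, the space $\cC^\gamma$ consists of the H\"older($\gamma$)
functions on a compact interval, and $\cC^{1+\gamma}$ of the functions with
derivative in $\cC^\gamma$. A function is {\tt almost H\"older}($\gamma$), or
in $\cC^{\gamma-}$, if it belongs to all such spaces of order less than
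$\gamma$.

\section{The Chaos Norms}
\label{sec:Norms}

The random variables $\xi_k=\dW(\mk_k)$, $k\geq0$, are independent and
standard Gaussian. For a multi-index $\ba=(\alpha_0,\alpha_1,\ldots)$ of
non-negative integers with $|\ba|=\sum_k\alpha_k<\infty$, put
$\xi_{\ba}=\prod_k \mathrm{H}_{\alpha_k}(\xi_k)/\sqrt{\alpha_k!}$, where
$\mathrm{H}_n$ is the $n$-th Hermite polynomial. The $\xi_{\ba}$ form the
Cameron-Martin orthonormal basis for the square-integrable functionals of
$\dW$. We write $\zm$ for the zero multi-index and, when $\alpha_k>0$,
$\ba^-(k)$ for the result of lowering $\alpha_k$ by one.

For a family $\eta=(\eta_{\ba})$ of complex numbers and $q\geq1$, define
$$
[\eta]_n^2=\sum_{|\ba|=n}|\eta_{\ba}|^2,\qquad
\|\eta\|_{2,q}^2=\sum_{n\geq0}q^n\,[\eta]_n^2.
$$
If $\|\eta\|_{2,q}<\infty$, then we identify $\eta$ with the random variable
$\sum_{\ba}\eta_{\ba}\xi_{\ba}$ and write $\eta\in L_{2,q}$. Families that
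depend on a parameter are always differentiated and integrated one coefficient
at a time. Both $[\,\cdot\,]_n$ and $\|\cdot\|_{2,q}$ satisfy the Minkowski
integral inequality.

\begin{proposition}
\label{prop:K}
Let $0<\gamma<1$, and let $X$ be a real-valued process on a compact interval
such that $\|X(t)-X(s)\|_{2,q}\leq C(q)|t-s|^\gamma$ for every $q\geq1$. Then
$X$ has a modification in $\cC^{\gamma-}$.
\end{proposition}

\begin{proof}
Nelson's hypercontractivity theorem \cite[Theorem 1.4.1]{Nualart} states that
$(\bE|\eta|^p)^{1/p}\leq\|\eta\|_{2,p-1}$ for $p\geq2$. Hence
$\bE|X(t)-X(s)|^p\leq C|t-s|^{p\gamma}$. For $p\gamma>1$, the Kolmogorov
criterion \cite[Theorem 2.2.8]{KarShr} provides a modification that is
H\"older of every order below $\gamma-1/p$. Continuous modifications are
indistinguishable, so we can let $p\to\infty$.
\end{proof}

If every $\eta_{\ba}$ is a continuous function on $[0,\pi]$, then the
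{\tt Wick product} $\eta\diamond\dW$ is the family of continuous functions
$$
(\eta\diamond\dW)_{\ba}(y)
=\sum_{k:\,\alpha_k>0}\sqrt{\alpha_k}\;\mk_k(y)\,\eta_{\ba^-(k)}(y).
$$
The next result is the standard bound on the Skorokhod integral; a similar
computation appears in the proof of \cite[Theorem 2.6]{KL}.

\begin{proposition}
\label{prop:Wick}
Let $g\in L_2((0,\pi))$ be complex-valued, and let
$I=\int_0^\pi g(y)\,(\eta\diamond\dW)(y)\,dy$. Then, for $n\geq1$ and
$q\geq1$,
\begin{align}
\label{eq:Wick-n}
[I]_n&\leq\sqrt{n}\;\|g\|_0\,\sup_y\,[\eta(y)]_{n-1},\\
\label{eq:Wick-q}
\|I\|_{2,q}&\leq2\sqrt{q}\;\|g\|_0\,\sup_y\|\eta(y)\|_{2,2q}.
\end{align}
\end{proposition}

\begin{proof}
For $|\ba|=n$, the Cauchy-Schwarz inequality gives
$$
|I_{\ba}|^2\leq n\sum_{k:\,\alpha_k>0}
\big|(g\eta_{\ba^-(k)},\mk_k)_0\big|^2.
$$
When we sum over $\ba$, every pair $(\bb,k)$ with $|\bb|=n-1$ occurs exactly
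once as $(\ba^-(k),k)$. By Parseval's identity,
$$
[I]_n^2\leq n\sum_{|\bb|=n-1}\|g\eta_{\bb}\|_0^2
=n\int_0^\pi|g(y)|^2\,[\eta(y)]_{n-1}^2\,dy,
$$
which implies \eqref{eq:Wick-n}. Then \eqref{eq:Wick-q} follows from
$I_{\zm}=0$, $[\eta]_{n-1}^2\leq(2q)^{1-n}\|\eta\|_{2,2q}^2$, and
$\sum_{n\geq1}n2^{1-n}=4$.
\end{proof}

\section{The Chaos Solution in Complex Time}
\label{sec:Complex}

This section proves the one estimate on which the rest of the paper depends.
Let $u_0\in L_1((0,\pi))$, and let
$$
\hk(t,x,y)=\sum_{k\geq0}e^{-k^2t}\,\mk_k(x)\mk_k(y)
$$
be the Neumann heat kernel. As in \cite[Section 3]{KL}, the
{\tt chaos solution} is the family $u=(u_{\ba})$ obtained by solving
\eqref{eq:main} coefficient by coefficient:
\begin{align}
\label{eq:u0}
u_{\zm}(t,x)&=\sum_{k\geq0}e^{-k^2t}\,(u_0,\mk_k)_0\,\mk_k(x),\\
\label{eq:ua}
u_{\ba}(t,x)&=\int_0^t\!\int_0^\pi\hk(t-s,x,y)\,
(u\diamond\dW)_{\ba}(s,y)\,dy\,ds,\quad|\ba|\geq1.
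\end{align}
This is a recursion in $|\ba|$. Denote by $v=u-u_{\zm}$ the random part of
the solution: $v_{\zm}=0$, and $v_{\ba}=u_{\ba}$ for $|\ba|\geq1$.

Fix $T>0$ and define
$$
S=\{z\in\mathbb{C}:\ 0<|z|<2T,\ |\arg z|<\pi/3\},\qquad
\theta=\begin{cases}0,&\text{if } u_0\in\cC^{3/2},\\
1/2,&\text{otherwise.}\end{cases}
$$
Call a function of $(z,x)\in S\times[0,\pi]$ {\tt admissible} if it is jointly
continuous, and holomorphic in $z$.

\begin{proposition}
\label{prop:kernel}
The functions $\hk(\cdot,\cdot,y)$ and $u_{\zm}$ are admissible, and there
are numbers $K=K(T)$ and $A_0=A_0(T,u_0)$ such that, for $z\in S$ and
$x,y\in[0,\pi]$,
\begin{equation}
\label{eq:kernel}
|\hk(z,x,y)|\leq\frac{K}{|z|^{1/2}},\quad
\|\hk(z,x,\cdot)\|_0\leq\frac{K}{|z|^{1/4}},\quad
|u_{\zm}(z,x)|\leq\frac{A_0}{|z|^{\theta}}.
\end{equation}
\end{proposition}

\begin{proof}
In $S$ we have $\operatorname{Re}z>|z|/2$, and therefore
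$$
\sum_{k\geq0}|e^{-k^2z}|^2\leq\sum_{k\geq0}|e^{-k^2z}|
\leq1+\int_0^\infty e^{-s^2|z|/2}\,ds\leq C(T)\,|z|^{-1/2},
$$
with locally uniform convergence. Since $|\mk_k|\leq1$ and
$|(u_0,\mk_k)_0|\leq\|u_0\|_{L_1}$, this proves everything except the last
bound with $\theta=0$. In that case, integration by parts shows that the
numbers $k(u_0,\mk_k)_0$ are the sine coefficients of $-u_0'$. They are
square-summable, so that $\sum_k|(u_0,\mk_k)_0|<\infty$ and $u_{\zm}$ is
bounded.
\end{proof}

\begin{theorem}
\label{th:size}
Every $u_{\ba}$ extends to an admissible function. For every $q\geq1$ there is
a number $C=C(q,T,u_0)$ such that, for all $x\in[0,\pi]$,
\begin{align}
\label{eq:size}
\|v(z,x)\|_{2,q}&\leq C\,|z|^{3/4-\theta},\quad z\in S,\\
\label{eq:vt}
\|v_t(t,x)\|_{2,q}&\leq C\,t^{-1/4-\theta},\quad 0<t\leq T.
\end{align}
\end{theorem}

\begin{proof}
Substitute $s=rt$ in \eqref{eq:ua} and replace $t$ by $z\in S$:
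\begin{equation}
\label{eq:ray}
\begin{split}
u_{\ba}(z,x)&=z\int_0^1F_{\ba}(r,z,x)\,dr,\\
F(r,z,x)&=\int_0^\pi\hk\big((1-r)z,x,y\big)\,(u\diamond\dW)(rz,y)\,dy.
\end{split}
\end{equation}
Both $rz$ and $(1-r)z$ stay in $S$ for $0<r<1$. We show by induction on
$n=|\ba|$ that \eqref{eq:ray} defines admissible functions and that
\begin{equation}
\label{eq:ind}
[u(z,x)]_n\leq A_n|z|^{3n/4-\theta},\quad\text{where}\quad
A_n=4Kn^{-1/6}A_{n-1},\ n\geq1.
\end{equation}
The case $n=0$ is Proposition \ref{prop:kernel}. Assume the claim for $n-1$,
and put $b=3(n-1)/4-\theta$. By \eqref{eq:Wick-n} and \eqref{eq:kernel},
\begin{equation}
\label{eq:F}
[F(r,z,x)]_n\leq\sqrt{n}\,KA_{n-1}\,|z|^{b-1/4}\,(1-r)^{-1/4}r^b.
\end{equation}
Since $1+3b/2\geq(9n-7)/8\geq n/4$, the H\"older inequality with exponents
$3$ and $3/2$ yields
$$
\int_0^1(1-r)^{-1/4}r^b\,dr\leq4^{1/3}(1+3b/2)^{-2/3}\leq4n^{-2/3}.
$$
Integrating \eqref{eq:F} in $r$, we get \eqref{eq:ind}. For $|\ba|=n$, each
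$F_{\ba}(r,\cdot,\cdot)$ is admissible, and \eqref{eq:F} is an integrable
majorant, locally uniformly in $z$. Thus $u_{\ba}$ is admissible, by dominated
convergence and Morera's theorem, and the induction is complete.

Now \eqref{eq:size} follows from
$$
\|v(z,x)\|_{2,q}^2\leq|z|^{3/2-2\theta}
\sum_{n\geq1}q^nA_n^2\,(2T)^{3(n-1)/2},
$$
where the series converges by the ratio test.

Finally, for $0<t\leq T$, the disk $|z-t|\leq t/2$ lies in $S$. By the Cauchy
formula,
\begin{equation}
\label{eq:Cauchy}
v_t(t,x)=\frac{1}{\pi t}\int_0^{2\pi}
v\Big(t+\frac{t}{2}\,e^{i\varphi},x\Big)\,e^{-i\varphi}\,d\varphi.
\end{equation}
On this circle $t/2\leq|z|\leq3t/2$, so \eqref{eq:size} implies
\eqref{eq:vt}.
\end{proof}

\section{Regularity of the Chaos Solution in Time}
\label{sec:Time}

In this section we obtain the exponent $3/4$ by integrating \eqref{eq:vt}.
From now on, statements about trajectories refer to a suitable modification.
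For $u_0\in\cC^{3/2}([0,\pi])$, define
$$
\kappa(0)=u_0'(0),\qquad\kappa(\pi)=-u_0'(\pi),\qquad
\kappa(x)=0,\ \ 0<x<\pi.
$$

\begin{theorem}
\label{th:time}
If $u_0\in\cC^{3/2}([0,\pi])$, then, for every $T>0$ and $x\in[0,\pi]$, the
process
$$
X(t)=u(t,x)-2\kappa(x)\sqrt{t/\pi}
$$
belongs to $\cC^{3/4-}([0,T])$. In particular,
$$
u(\cdot,x)\in\cC^{3/4-}([0,T])
$$
for every $x\in(0,\pi)$, and the same is true at an end point $x$ if and only
if $u_0'(x)=0$.
\end{theorem}

\begin{proof}
Fix $x$. We claim that
\begin{equation}
\label{eq:Xprime}
\|X'(t)\|_{2,q}\leq C\,t^{-1/4},\qquad0<t\leq T,
\end{equation}
with $C=C(q,T,u_0,x)$. For the random part of $X$, this is \eqref{eq:vt} with
$\theta=0$.

For the non-random part, let $f$ be the even $2\pi$-periodic extension of
$u_0$, and let $\zeta$ be a standard Gaussian random variable. Because
$\bE\cos\big(k(x+\sqrt{2t}\,\zeta)\big)=e^{-k^2t}\cos(kx)$, formula
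\eqref{eq:u0} reads $u_{\zm}(t,x)=\bE f(x+\sqrt{2t}\,\zeta)$. The function $f$
is Lipschitz, and
$$
|f'(x+y)-a-\kappa(x)\operatorname{sgn}y|\leq C|y|^{1/2},\qquad
x+y\notin\pi\mathbb{Z},
$$
where $a=u_0'(x)$ if $0<x<\pi$ and $a=0$ at the end points. Indeed, for small
$|y|$ this is the H\"older condition on $u_0'$, and for the other $y$ it holds
because $f'$ is bounded. Using $\bE\zeta=0$ and $\bE|\zeta|=\sqrt{2/\pi}$, we
find
$$
\frac{\partial u_{\zm}(t,x)}{\partial t}
=\frac{1}{\sqrt{2t}}\,\bE\Big(\zeta f'(x+\sqrt{2t}\,\zeta)\Big)
=\frac{\kappa(x)}{\sqrt{\pi t}}+O(t^{-1/4}),
$$
which completes the proof of \eqref{eq:Xprime}.

As $t\to0$, we have $u_{\zm}(t,x)\to u_0(x)$ and, by \eqref{eq:size},
$v(t,x)\to0$. Therefore, for all $0\leq s<t\leq T$,
\begin{equation}
\label{eq:t-incr}
\|X(t)-X(s)\|_{2,q}\leq C\int_s^tr^{-1/4}\,dr\leq\frac{4C}{3}\,(t-s)^{3/4},
\end{equation}
and Proposition \ref{prop:K} applies. The statement about the end points
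follows because $\sqrt{t}$ is not in $\cC^{3/4-}([0,T])$.
\end{proof}

\begin{remark}
For example, if $u_0(x)=x$, then $u(t,0)/\sqrt{t}\to2/\sqrt{\pi}$ with
probability one as $t\to0$. If $u_0$ satisfies the boundary conditions in
\eqref{eq:main}, then $\kappa\equiv0$ and there are no exceptional points.
\end{remark}

\section{Regularity of the Chaos Solution in Space}
\label{sec:Space}

In this section we freeze $t$ and read \eqref{eq:main} as an ordinary
differential equation in $x$, with a right-hand side that has already been
estimated.

\begin{theorem}
\label{th:space}
Let $u_0\in L_p((0,\pi))$, where $1\leq p\leq\infty$, and let $t>0$. Then
$u_x(t,x)\in\bigcap_{q>1}L_{2,q}$ for all $x\in[0,\pi]$, and
$$
u_x(t,\cdot)\in\cC^{1/2-}([0,\pi]),\qquad u(t,\cdot)\in\cC^{3/2-}([0,\pi]).
$$
\end{theorem}

\begin{proof}
Since $u_0\in L_1((0,\pi))$, Theorem \ref{th:size} applies with any $T>t$. By
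\eqref{eq:u0}, the function $u_{\zm}(t,\cdot)$ is smooth, so it is enough to
consider $v$. We first verify that
\begin{equation}
\label{eq:vx}
v_x(t,x)=\int_0^xv_t(t,y)\,dy-\int_0^x(u\diamond\dW)(t,y)\,dy.
\end{equation}
Fix $\ba$ and put $f=(u\diamond\dW)_{\ba}$. This function is continuous for
positive time and $|f(s,y)|\leq Cs^{-1/2}$. By \eqref{eq:ua} and Fubini's
theorem,
$$
\big(v_{\ba}(t,\cdot),\mk_k\big)_0
=\int_0^te^{-k^2(t-s)}\big(f(s,\cdot),\mk_k\big)_0\,ds.
$$
Differentiate in $t$. The function $g=(\partial_tv_{\ba}-f)(t,\cdot)$, which
is continuous by \eqref{eq:Cauchy}, satisfies
$(g,\mk_k)_0=-k^2(v_{\ba}(t,\cdot),\mk_k)_0$ for all $k\geq0$. Choose $G$ with
$G''=g$ and $G'(0)=0$. The case $k=0$ gives $G'(\pi)=0$, and then integration
by parts gives $(g,\mk_k)_0=-k^2(G,\mk_k)_0$. Hence $v_{\ba}(t,\cdot)-G$ is
constant, which is \eqref{eq:vx}.

Let $0\leq x<x+h\leq\pi$. By \eqref{eq:vx}, and by \eqref{eq:Wick-q} applied
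to the indicator function of $[x,x+h]$,
\begin{equation}
\label{eq:x-incr}
\begin{split}
&\|v_x(t,x+h)-v_x(t,x)\|_{2,q}\\
&\qquad\leq h\sup_y\|v_t(t,y)\|_{2,q}
+2\sqrt{qh}\,\sup_y\|u(t,y)\|_{2,2q}\leq C(q,t,u_0)\,h^{1/2};
\end{split}
\end{equation}
both suprema are finite by Theorem \ref{th:size}. Since $v_x(t,0)=0$, it
follows that $v_x(t,x)\in L_{2,q}$ for every $q$. By Proposition
\ref{prop:K}, $v_x(t,\cdot)$ has a modification $w\in\cC^{1/2-}([0,\pi])$.
The random variable $v(t,0)+\int_0^xw(y)\,dy$ has the same chaos coefficients
as $v(t,x)$, and so defines a modification of $v(t,\cdot)$ in
$\cC^{3/2-}([0,\pi])$.
\end{proof}

\section{Further Consequences}
\label{sec:Further}

The proof of the main results is now complete. Three more facts come at
little extra cost.

\subsection{Analyticity in Time}
The restriction to the exponent $3/4$ is caused by the initial moment alone.

\begin{corollary}
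\label{cor:analytic}
If $u_0\in L_1((0,\pi))$ and $x\in[0,\pi]$, then $u(\cdot,x)$ has a
modification that is real analytic on $(0,\infty)$.
\end{corollary}

\begin{proof}
Let $c_j$ be the Taylor coefficients of $u(\cdot,x)$ at $t>0$. By
\eqref{eq:kernel}, \eqref{eq:size}, and the Cauchy formula,
$\bE|c_j|\leq\|c_j\|_{2,1}\leq C(2/t)^j$. Thus
$\sum_j|c_j|(t/4)^j<\infty$ with probability one, and the Taylor series is an
analytic modification on $(3t/4,5t/4)$. Countably many such intervals cover
$(0,\infty)$, and, with probability one, the modifications agree on the
overlaps.
\end{proof}

\subsection{The Fundamental Solution}
The fundamental chaos solution $\mathfrak{P}(t,x,y)$ is defined by
\eqref{eq:ua} with $u_{\zm}(t,x)=\hk(t,x,y)$. By Proposition
\ref{prop:kernel}, this $u_{\zm}$ is admissible and satisfies
\eqref{eq:kernel} with $\theta=1/2$, uniformly in $y$; it is also smooth in
$x$. The proofs of Theorems \ref{th:size} and \ref{th:space} and of Corollary
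\ref{cor:analytic} use nothing else about the initial condition. Therefore
$\|\mathfrak{P}(t,x,y)\|_{2,q}$ is bounded in $x,y$ for each $t>0$ and
$q\geq1$, and $\mathfrak{P}$ is almost H\"older(3/2) in $x$ and analytic in
$t>0$. This includes the regularity statements of \cite[Theorem 8.2]{KL}.

\subsection{Sharpness of the Moment Bounds}
Inequalities \eqref{eq:t-incr} and \eqref{eq:x-incr} hold with the exponents
$3/4$ and $1/2$ themselves, whereas the corresponding bounds in \cite{KL} lose
an $\varepsilon$. Neither exponent can be raised. Take $u_0\equiv1$, so that
$u_{\zm}\equiv1$. The method of images gives
$\hk(t,x,x)\geq(4\pi t)^{-1/2}$, and then
$$
[u(t,x)-u_0(x)]_1^2=\int_0^t\!\int_0^t\hk(s+r,x,x)\,ds\,dr
\geq\frac{t^{3/2}}{\sqrt{8\pi}}.
$$
Moreover, the first chaos component of the last integral in \eqref{eq:vx} is
a standard Brownian motion in $x$, so that, by \eqref{eq:vt},
$$
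[u_x(t,x+h)-u_x(t,x)]_1\geq h^{1/2}-C(t)\,h.
$$

\end{document}
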